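\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\BH}{\mathbb B(\mathcal H)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hereditarily normaloid roots]{Hereditarily normaloid roots of quasinormal operators and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

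\begin{abstract}
We prove that an operator $T$ with a quasinormal power $T^n$ is quasinormal if and only if it is hereditarily normaloid. This extends the theorem of Zhou and Yang on paranormal roots, and it covers all $k$-paranormal and $k$-$*$-paranormal roots. The result is the limiting case of an inequality: if $T$ has norm one, $T^n$ is quasinormal, and norm and spectral radius differ by at most $\eps$ on every invariant subspace of $T$, then the distance from $T$ to the quasinormal operators is at most $7\sqrt{n/\log(1/\eps)}$. The dependence on both $n$ and $\eps$ is optimal. We also show that $k$-paranormal $n$-power quasinormal operators are quasinormal. Finally, we determine when a closed, possibly unbounded, $k$-paranormal root of a quasinormal operator is quasinormal, and we give a closed paranormal root which is not.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH$ is a nonzero complex Hilbert space, $\BH$ is the algebra of bounded operators on it, $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. For $T\in\BH$ we write $|T|=(T^*T)^{1/2}$, and $r(T)$ is the spectral radius. Following Brown \cite{brown}, $T$ is \emph{quasinormal} if it commutes with $T^*T$. The quasinormal operators form a norm closed subset $\mathscr Q$ of $\BH$. The operator $T$ is \emph{hyponormal} if $TT^*\le T^*T$. For $k\in\mathbb N$, it is \emph{$k$-paranormal} if
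\begin{equation}\label{kpara}
\|Tx\|^{k+1}\le\|T^{k+1}x\|\,\|x\|^k,\qquad x\in\HH,
\end{equation}
and \emph{$k$-$*$-paranormal} if this holds with $T^*x$ in place of $Tx$ on the left. The case $k=1$ defines the \emph{paranormal} and the \emph{$*$-paranormal} operators. Lastly, $T$ is \emph{normaloid} if $\|T\|=r(T)$. It is \emph{hereditarily normaloid} (HN) if its restriction to every closed invariant subspace is normaloid, and \emph{completely normaloid} (CN) if its restriction to every reducing subspace is normaloid. We have
\begin{equation}\label{chain}
\begin{gathered}
\text{quasinormal}\subseteq\text{subnormal}\subseteq\text{hyponormal}\subseteq\text{class A}\\
\subseteq\text{paranormal}\subseteq k\text{-paranormal}\subsetneq\text{HN}\subseteq\text{CN},
\end{gathered}
\end{equation}
where class A is defined by $|T|^2\le|T^2|$. For the second line see \cite[Proposition 1]{kd} and \cite[Section 3]{dks}.

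The $n$-th root problem asks how far along this chain the normality or quasinormality of $T^n$ passes to $T$. For normal powers, the hyponormal case is due to Stampfli \cite{stampfli}, the paranormal case to Ando \cite{ando}, and the $k$-paranormal case to Stankovi\'c and Kubrusly \cite{sk}. Duggal, Kubrusly and Stankovi\'c reached the end of the chain.

\begin{theorem}[{\cite[Theorem 6.1]{dks}}]\label{thm:dks}
A completely normaloid operator with a normal power is normal.
\end{theorem}

The problem for quasinormal powers goes back to Curto, Lee and Yoon \cite{cly}. Pietrzycki and Stochel solved it for subnormal operators \cite{ps1} and then for class A \cite{ps2}. The paranormal case was asked in \cite[Question 2.11]{sk} and settled by Zhou and Yang. They also treated the \emph{$n$-power quasinormal} operators of Sid Ahmed \cite{ahmed}, for which $T^n$ commutes with $T^*T$.

\begin{theorem}[{\cite[Theorems 4.12 and 4.6]{zy}}]\label{thm:zy}
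A paranormal operator $T\in\BH$ is quasinormal provided that, for some $n\in\mathbb N$, either $T^n$ is quasinormal or $T$ is $n$-power quasinormal.
\end{theorem}

Related later work concerns the existence of roots of quasinormal operators \cite{ass} and characterizations of quasinormality by moment identities \cite{p}. The gap between Theorems \ref{thm:dks} and \ref{thm:zy} suggests two questions.

\begin{question}\label{q1}
For which classes in \eqref{chain} does the quasinormality of $T^n$ force that of $T$?
\end{question}

\begin{question}\label{q2}
If a root of a quasinormal operator nearly satisfies such a condition, how close must it be to $\mathscr Q$?
\end{question}

The answer to Question \ref{q1} is: all classes up to and including HN (Theorem \ref{thm:root}), but not CN (Example \ref{ex:cn}). To make Question \ref{q2} precise, we put
\[
\delta(T)=\sup\bigl\{\|T|_\MM\|-r(T|_\MM):\MM\ne\{0\}\text{ is closed and invariant under }T\bigr\},
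\]
so that $\delta(T)=0$ exactly when $T$ is hereditarily normaloid. Our main result, Theorem \ref{thm:main}, states that if $T^n$ is quasinormal, $0<\eps<1$ and $\delta(T)\le\eps\|T\|$, then
\[
\dist(T,\mathscr Q)\le 7\,\|T\|\sqrt{\frac{n}{\log(1/\eps)}}.
\]
By Theorem \ref{thm:sharp}, this bound, together with the trivial bound $\|T\|$, is optimal up to an absolute constant for all $n\ge2$ and $\eps\le1/2$.

The difficulty is to make $T$ commute with $|T^n|$. This is automatic when $T^n$ is normal. In \cite{zy} it is derived from the log-convexity of the sequences $(\|T^mx\|)_m$, a property which is equivalent to paranormality and hence is not available to us. We keep two ingredients of \cite{zy}: the invariance under $T$ of the lower spectral subspaces of $|T^n|$, and a two-sided estimate on short spectral intervals. The new step is Lemma \ref{lem:key}, which controls the off-diagonal part of $T$ by duality and the divergence of $\int_0^1dt/t$.

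Section 2 contains the proof of the distance estimate, and Section 3 the construction showing its optimality. In Section 4 we extend both parts of Theorem \ref{thm:zy} and then turn to unbounded roots.

\section{Distance from a root to the quasinormal operators}

Our first example shows that Theorem \ref{thm:dks} has no literal analogue for quasinormal powers, which is why $\delta(T)$ involves all invariant subspaces. Its block form is borrowed from \cite[Examples 2.1 and 2.2]{zy}. Let $S$ be the unilateral shift on $l^2(\mathbb N_0)$, with $Se_j=e_{j+1}$. We identify $l^2(\mathbb N_0)\otimes\KK$ with the space $l^2(\KK)$ of square-summable sequences $\mathbf f=(f_0,f_1,\dots)$ in a Hilbert space $\KK$.

\begin{example}\label{ex:cn}
Let $M$ be multiplication by $t$ on $\KK=L^2[0,1]$, and let $u(t)=\sqrt{1-t^2}$. On $l^2(\KK)\oplus\mathbb C$ define
\[
T(\mathbf f,c)=\bigl((S\otimes M)\mathbf f,\ \langle f_0,u\rangle\bigr).
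\]
Then $T$ is completely normaloid and $T^n$ is quasinormal for all $n\ge2$, but $T$ is not hyponormal.

Indeed, $T^n=(S^n\otimes M^n)\oplus0$ for $n\ge2$. These powers are quasinormal, and $r(T)=1$. Since $|\langle f_0,u\rangle|^2\le\|f_0\|^2-\|Mf_0\|^2$, we have $\|T\|\le1$, so $T$ is normaloid. The kernel of $T$ is spanned by $\xi=(0,1)$, and $T^*\xi=e_0\otimes u\ne0$. Thus $T$ is not hyponormal.

It remains to check that $T$ is irreducible. The projection onto a reducing subspace $\MM$ leaves $\ker T$ invariant. After replacing $\MM$ by $\MM^\perp$ if necessary, we may therefore assume that $\xi\in\MM$. Then $\MM$ contains $(T^{*2}T^2)^mT^*\xi=e_0\otimes M^{4m}u$ for all $m\in\mathbb N_0$, and hence contains $e_0\otimes\KK$. Applying the powers of $T$ and using that $M$ has dense range, we find that $\MM$ is the whole space.
\end{example}

For $T\in\BH$, $x\in\HH$ and $\rho\ge0$, let
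\[
r_T(x)=\limsup_{m\to\infty}\|T^mx\|^{1/m},\qquad \HH_T(\rho)=\{x\in\HH:r_T(x)\le\rho\}.
\]
Since $r_T(Tx)=r_T(x)$, the linear manifold $\HH_T(\rho)$ is invariant under $T$. The inequalities $\|T^{nm+j}x\|\le\|T^j\|\|T^{nm}x\|$, $0\le j<n$, give
\begin{equation}\label{subseq}
r_T(x)=\limsup_{m\to\infty}\|T^{nm}x\|^{1/(nm)},\qquad n\in\mathbb N.
\end{equation}
The invariance assertion below also occurs in the proof of \cite[Lemma 4.11]{zy}.

\begin{proposition}\label{prop:nest}
Let $T\in\BH$ and suppose that $T^n$ is quasinormal. Let $E$ be the spectral measure of $R=|T^n|^{1/n}$, and put $E_\rho=E([0,\rho])$. Then:
\begin{itemize}
\item[(i)] $E_\rho\HH=\HH_T(\rho)$ for $\rho\ge0$. In particular, $E_\rho\HH$ is invariant under $T$.
\item[(ii)] $\delta(T)=\sup_{\rho\ge0}(\|TE_\rho\|-\rho)$.
\end{itemize}
\end{proposition}

\begin{proof}
The operator $T^n$ commutes with $R$, and $\|T^ny\|=\|R^ny\|$ for all $y$. Hence $\|T^{nm}x\|=\|R^{nm}x\|$ for all $m$. By \eqref{subseq}, for $x\ne0$ the number $r_T(x)$ is the largest point in the support of $\langle E(\cdot)x,x\rangle$. This proves (i).

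The same identity shows that the restriction of $T$ to $E_\rho\HH$, if this space is nonzero, has spectral radius at most $\rho$. Thus $\|TE_\rho\|\le\rho+\delta(T)$. Conversely, let $\MM\ne\{0\}$ be a closed invariant subspace and let $\rho=r(T|_\MM)$. Then $\MM\subseteq\HH_T(\rho)=E_\rho\HH$, so $\|T|_\MM\|-r(T|_\MM)\le\|TE_\rho\|-\rho$.
\end{proof}

The hypothesis of the next lemma, used only at $\rho=s+\ell$, would give the bound $c(\ell+\eps)$. Using all values of $\rho$ gains a logarithm.

\begin{lemma}\label{lem:key}
Let $R\in\BH$ be positive with spectral measure $E$. Let $Y\in\BH$, $s\ge0$ and $c,\ell,\eps>0$. Suppose that
\[
\|Yx\|^2\le c\,\langle(\rho+\eps-R)x,x\rangle
\]
whenever $s<\rho\le s+2\ell$ and $x\in E((s,\rho])\HH$. Then
\[
\|YE((s,s+\ell])\|^2\le\frac{2c\ell}{\log(1+\ell/\eps)}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $y$ and put $\mu(\Delta)=\|E(\Delta)Y^*y\|^2$. For $s<\rho\le s+2\ell$ define
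\[
\Phi(\rho)=\int_{(s,\rho]}\frac{d\mu(t)}{\rho+\eps-t},\qquad
x_\rho=\Bigl(\int_{(s,\rho]}\frac{dE(t)}{\rho+\eps-t}\Bigr)Y^*y.
\]
Then $x_\rho\in E((s,\rho])\HH$ and
\[
\langle Yx_\rho,y\rangle=\Phi(\rho)=\langle(\rho+\eps-R)x_\rho,x_\rho\rangle.
\]
Consequently $\Phi(\rho)^2\le\|Yx_\rho\|^2\le c\,\Phi(\rho)$, so $\Phi(\rho)\le c$. By Tonelli's theorem,
\begin{align*}
2c\ell\ge\int_s^{s+2\ell}\Phi(\rho)\,d\rho
&\ge\int_{(s,s+\ell]}\int_t^{t+\ell}\frac{d\rho}{\rho+\eps-t}\,d\mu(t)\\
&=\log(1+\ell/\eps)\,\|E((s,s+\ell])Y^*y\|^2.
\end{align*}
Now take the supremum over $y$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\in\mathbb N$, $0<\eps<1$ and $T\in\BH$. If $T^n$ is quasinormal and $\delta(T)\le\eps\|T\|$, then
\[
\dist(T,\mathscr Q)\le7\,\|T\|\sqrt{\frac{n}{\log(1/\eps)}}.
\]
\end{theorem}

\begin{proof}
By homogeneity we may assume that $\|T\|=1$. Put $L=\log(1/\eps)$. As $0\in\mathscr Q$, we may also assume that $L>49n$. Let $R$ and $E$ be as in Proposition \ref{prop:nest}, and note that $0\le R\le I$.

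\emph{Step 1: the off-diagonal corners.} Let $0\le s<\rho$ and put $\sigma=\min\{1,\rho+\eps\}$. By Proposition \ref{prop:nest}, $T$ maps $E_\rho\HH$ into itself and has norm at most $\sigma$ there. Let $x\in E((s,\rho])\HH$. Then
\begin{equation}\label{split}
Tx=E_sTx+E((s,\rho])Tx.
\end{equation}
Since $T^n$ commutes with $E_s$ and $(I-E_s)T^{n-1}E_s=0$, we have
\[
T^nx=(I-E_s)T^nx=(I-E_s)T^{n-1}E((s,\rho])Tx.
\]
It follows that
\begin{equation}\label{twosided}
\sigma^{1-n}\|R^nx\|\le\|E((s,\rho])Tx\|\le\|Tx\|\le\sigma\|x\|.
\end{equation}
For $0\le t\le\sigma$, Bernoulli's inequality yields
\[
\sigma^2-\sigma^{2-2n}t^{2n}\le2n\sigma(\sigma-t)\le2n(\rho+\eps-t).
\]
The measure $\langle E(\cdot)x,x\rangle$ is carried by $[0,\sigma]$, and the sum in \eqref{split} is orthogonal. Hence
\[
\|E_sTx\|^2\le\sigma^2\|x\|^2-\sigma^{2-2n}\|R^nx\|^2\le2n\langle(\rho+\eps-R)x,x\rangle.
\]
Lemma \ref{lem:key}, applied to $Y=E_sT$, now gives
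\begin{equation}\label{corner}
\|E_sTE((s,s+\ell])\|^2\le\frac{4n\ell}{\log(1+\ell/\eps)},\qquad s\ge0,\quad\ell>0.
\end{equation}

\emph{Step 2: removal of the corners.} We use the dyadic splitting of a triangular matrix that is familiar from estimates for triangular truncation; cf.\ \cite{kp}. For $j\in\mathbb N_0$ put
\[
P_{j,0}=E([0,2^{-j}]),\qquad P_{j,i}=E\bigl((i2^{-j},(i+1)2^{-j}]\bigr)\quad(1\le i<2^j),
\]
and let $D_j=\sum_iP_{j,i}TP_{j,i}$. Then $D_0=T$. For $j\ge1$ we have $P_{j-1,i}=P_{j,2i}+P_{j,2i+1}$, and $P_{j,2i+1}TP_{j,2i}=0$ by Proposition \ref{prop:nest} (i). Therefore
\[
D_{j-1}-D_j=\sum_{i=0}^{2^{j-1}-1}P_{j,2i}TP_{j,2i+1}.
\]
The summands act on the mutually orthogonal spaces $P_{j-1,i}\HH$, so the norm of the sum is the largest of their norms.

Choose $m\in\mathbb N$ such that $h=2^{-m}$ satisfies $\sqrt\eps\le h<2\sqrt\eps$. For $1\le j\le m$ we have $\log(1+2^{-j}/\eps)\ge L/2$. Thus \eqref{corner}, with $s=(2i+1)2^{-j}$ and $\ell=2^{-j}$, gives $\|D_{j-1}-D_j\|^2\le 2^{-j}\cdot8n/L$. Summing over $j$, we obtain
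\begin{equation}\label{offdiag}
\|T-D_m\|\le\sqrt{\frac{8n}{L}}\sum_{j=1}^\infty2^{-j/2}=(4+2\sqrt2)\sqrt{\frac nL}.
\end{equation}

\emph{Step 3: the diagonal blocks.} Let $C_i$ be the compression of $T$ to $P_{m,i}\HH$, so that $D_m=\bigoplus_iC_i$. We have $\|C_0\|\le h+\eps$. For $i\ge1$ put $s_i=ih$ and $\sigma_i=\min\{1,s_i+h+\eps\}$. By \eqref{twosided},
\[
\sigma_i(s_i/\sigma_i)^nI\le|C_i|\le\sigma_iI.
\]
Hence the factor $U_i$ in the polar decomposition $C_i=U_i|C_i|$ is an isometry on $P_{m,i}\HH$, and
\[
\|C_i-\sigma_iU_i\|\le\sigma_i\bigl(1-(s_i/\sigma_i)^n\bigr)\le n(\sigma_i-s_i)\le n(h+\eps).
\]
The operator $A=0\oplus\bigoplus_{i\ge1}\sigma_iU_i$ is quasinormal and satisfies
\begin{equation}\label{diag}
\|D_m-A\|\le n(h+\eps).
\end{equation}
Finally, since $L>49n$,
\[
n(h+\eps)\le3ne^{-L/2}\le3Le^{-L/2}\sqrt{\frac nL}\le\frac1{10}\sqrt{\frac nL}.
\]
As $4+2\sqrt2+\frac1{10}<7$, the theorem follows from \eqref{offdiag} and \eqref{diag}.
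\end{proof}

\begin{remark}\label{rem:normal}
If $T^n$ is normal, then $T$ commutes with $E$ by Fuglede's theorem, so $D_m=T$ for every $m$. For $\|T\|=1$, the proof of \eqref{diag} is valid for every $m$ and every $\eps>\delta(T)$. In this case we therefore have the linear bound $\dist(T,\mathscr Q)\le n\,\delta(T)$.
\end{remark}

\section{Sharpness of the distance estimate}

In contrast with Remark \ref{rem:normal}, no bound by a positive power of $\delta(T)$ holds for general quasinormal powers. Both the logarithm and the factor $\sqrt n$ in Theorem \ref{thm:main} are needed, even for approximation by hyponormal operators.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$ and $0<\eps\le1/2$. There is a nonzero operator $T$ on a separable Hilbert space such that $T^n$ is quasinormal, $\delta(T)\le\eps\|T\|$, and
\[
\|T-A\|\ge\frac{\|T\|}{24}\min\Bigl\{1,\sqrt{\frac{n}{\log(1/\eps)}}\Bigr\}
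\]
for every hyponormal operator $A$.
\end{theorem}

\begin{proof}
Put
\[
L=\log(1/\eps),\qquad\tau=\min\Bigl\{1,\frac{n-1}{2L}\Bigr\},\qquad\kappa=\frac{\tau}{n-1}.
\]
Then $\kappa\le1$, $2\kappa L\le1$ and $\tau\ge\frac14\min\{1,n/L\}$.

\emph{Step 1: Volterra operators.} Let $\KK=L^2[\frac12,1]$, and write $\|\cdot\|_1$ for the $L^1$ norm. Let $M$ be multiplication by $t$, and let $(Vf)(s)=\int_s^1f(t)\,dt$. For $j\in\mathbb N_0$ put $V_j=M^jVM^{-j}$, so that
\[
(V_jf)(s)=\int_s^1(s/t)^jf(t)\,dt.
\]
Then $\|V_jf\|_1\le\frac12\|f\|_1$, and
\[
2\operatorname{Re}\langle V_jf,f\rangle=\iint\frac{\min\{s^{2j},t^{2j}\}}{s^jt^j}f(t)\overline{f(s)}\,dt\,ds.
\]
The kernel is positive semidefinite and bounded by $1$, so this quantity lies between $0$ and $\|f\|_1^2$. Thus, for real $u$,
\[
0\le\frac{d}{du}\|e^{uV_j}f\|^2\le\|e^{uV_j}f\|_1^2\le e^{|u|}\|f\|_1^2.
\]
Since $e^\kappa-1\le2\kappa$, we get
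\begin{equation}\label{volterra}
\|e^{-\tau V_j}f\|\le\|f\|,\qquad\|e^{\kappa V_j}f\|^2\le\|f\|^2+2\kappa\|f\|_1^2.
\end{equation}

\emph{Step 2: the root.} Let $\kappa_j=-\tau$ if $n$ divides $j$, and $\kappa_j=\kappa$ otherwise. Define
\[
B_j=e^{\kappa_jV_j}M=M^je^{\kappa_jV}M^{1-j},\qquad j\in\mathbb N_0.
\]
These operators are uniformly bounded by \eqref{volterra}. Any $n$ consecutive numbers $\kappa_j$ add up to zero, so
\begin{equation}\label{telescope}
B_{j+n-1}\cdots B_{j+1}B_j=M^{j+n-1}e^{(\kappa_j+\dots+\kappa_{j+n-1})V}M^{1-j}=M^n.
\end{equation}
By \eqref{volterra} we may define $Y=(I-e^{-\tau V^*}e^{-\tau V})^{1/2}$. On $\HH=l^2(\KK)\oplus\KK$ put
\[
T(\mathbf f,g)=\bigl((0,B_0f_0,B_1f_1,\dots),\ YMf_0\bigr).
\]
Since $n\ge2$, \eqref{telescope} shows that $T^n=(S^n\otimes M^n)\oplus0$. Hence $T^n$ is quasinormal, $r(T)=1$, and $|T^n|^{1/n}=(I\otimes M)\oplus0$. The choice of $Y$ gives
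\begin{equation}\label{normT}
\|T(\mathbf f,g)\|^2=\|Mf_0\|^2+\sum_{j\ge1}\|B_jf_j\|^2.
\end{equation}

\emph{Step 3: the size of $\delta(T)$.} Let $\frac12\le\rho\le1$, and let $f$ belong to the subspace $\KK_\rho=L^2[\frac12,\rho]$ of $\KK$. Since $\rho-\frac12+\eps\le1$, the Cauchy--Schwarz inequality yields
\[
\|f\|_1^2\le\Bigl(\int_{1/2}^\rho\frac{dt}{\rho+\eps-t}\Bigr)\langle(\rho+\eps-M)f,f\rangle\le L\,\langle(\rho+\eps-M)f,f\rangle.
\]
Using \eqref{volterra}, $\|Mf\|_1\le\|f\|_1$ and $2\kappa L\le1$, we obtain for every $j$
\[
\|B_jf\|^2\le\int_{1/2}^\rho\bigl(t^2+\rho+\eps-t\bigr)|f(t)|^2\,dt\le(\rho+\eps)^2\|f\|^2.
\]
The last inequality holds because $\rho+\eps+t\ge1$. In the notation of Proposition \ref{prop:nest}, $E_\rho\HH=l^2(\KK_\rho)\oplus\KK$, so \eqref{normT} gives $\|TE_\rho\|\le\rho+\eps$. Moreover, $TE_\rho=0$ for $\rho<\frac12$, and $E_\rho=I$ for $\rho\ge1$. Consequently
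\[
1\le\|T\|\le1+\eps\le\tfrac32,\qquad\delta(T)\le\eps\le\eps\|T\|.
\]

\emph{Step 4: the distance.} Let $\mathbf 1\in\KK$ be the constant function $1$. For $0\le u\le1$,
\[
\langle e^{-uV}\mathbf 1,\mathbf 1\rangle=\frac12\sum_{i=0}^\infty\frac{(-u/2)^i}{i!\,(i+1)!}\ge\frac12\Bigl(1-\frac u4\Bigr)\ge\frac38.
\]
Since $2\operatorname{Re}\langle Vf,f\rangle=|\langle f,\mathbf 1\rangle|^2$, it follows that
\[
\|Y\mathbf 1\|^2=\|\mathbf 1\|^2-\|e^{-\tau V}\mathbf 1\|^2=\int_0^\tau|\langle e^{-uV}\mathbf 1,\mathbf 1\rangle|^2\,du\ge\frac{9\tau}{64}.
\]
As $\|\mathbf 1\|^2=\frac12$, we have $\|Y\|\ge\sqrt\tau/2$.

Now let $A$ be hyponormal and put $d=\|T-A\|$. For $\xi=(0,g)$ we have $T\xi=0$ and $\|T^*\xi\|=\|MYg\|$. Hence
\[
\tfrac12\|Yg\|\le\|T^*\xi\|\le\|A^*\xi\|+d\|g\|\le\|A\xi\|+d\|g\|\le2d\|g\|.
\]
Thus $d\ge\|Y\|/4\ge\sqrt\tau/8\ge\|T\|\sqrt\tau/12$, and the lower bound on $\tau$ finishes the proof.
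\end{proof}

\section{On the $n$-th root problem beyond paranormal operators}

Together with Example \ref{ex:cn}, the following theorem answers Question \ref{q1}.

\begin{theorem}\label{thm:root}
Let $n\in\mathbb N$ and $T\in\BH$, and suppose that $T^n$ is quasinormal. Let $E$ be the spectral measure of $|T^n|^{1/n}$. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ is quasinormal.
\item[(ii)] $T$ is hereditarily normaloid.
\item[(iii)] $\|TE([0,\rho])\|\le\rho$ for all $\rho\ge0$.
\item[(iv)] $\|Tx\|\le r_T(x)\|x\|$ for all $x\in\HH$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (ii), (iii) and (iv) are equivalent by Proposition \ref{prop:nest}, and (i) implies (ii) by \eqref{chain}. If (ii) holds, then Theorem \ref{thm:main} applies with every $\eps\in(0,1)$. Hence $\dist(T,\mathscr Q)=0$, and $T\in\mathscr Q$ because $\mathscr Q$ is closed.
\end{proof}

\begin{corollary}\label{cor:kpara}
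Let $k,n\in\mathbb N$, and let $T\in\BH$ be $k$-paranormal or $k$-$*$-paranormal. If $T^n$ is quasinormal, then so is $T$.
\end{corollary}

\begin{proof}
We recall why a $k$-$*$-paranormal operator is $(k+1)$-paranormal: for a unit vector $x$,
\[
\|Tx\|^{2k+2}\le\|T^*Tx\|^{k+1}\le\|T^{k+2}x\|\,\|Tx\|^k.
\]
In both cases $T$ is therefore hereditarily normaloid by \eqref{chain}, and Theorem \ref{thm:root} applies.
\end{proof}

If $T$ is $n$-power quasinormal, then $T^n$ need not be quasinormal \cite[Example 2.1]{zy}. To extend the second part of Theorem \ref{thm:zy}, we thus need a substitute for Proposition \ref{prop:nest}.

\begin{lemma}\label{lem:pq}
Let $T\in\BH$ be $n$-power quasinormal and hereditarily normaloid, and let $F$ be the spectral measure of $|T|$. Then $F([0,\rho])\HH=\HH_T(\rho)$ for all $\rho\ge0$. In particular, $F([0,\rho])\HH$ is invariant under $T$.
\end{lemma}

\begin{proof}
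Put $A=T^n$ and $G_j=T^{*j}T^j$. Since $T^*AT=T^*TA=AT^*T$, the operators $T^*A$ and $AT^*$ agree on $\ran T$. We claim that
\[
G_jA^j=AG_jA^{j-1},\qquad j\in\mathbb N.
\]
For $j=1$ this is the hypothesis. If it holds for $j$, then $\ran(G_jA^j)\subseteq\ran T$, and so
\[
G_{j+1}A^{j+1}=T^*(G_jA^j)AT=T^*A(G_jA^j)T=AT^*(G_jA^j)T=AG_{j+1}A^j.
\]

For $j=n$ the claim reads $(A^*A-AA^*)A^n=0$. Thus $\|A^*y\|=\|Ay\|$ for $y\in\ran A^n$, and therefore
\[
\|Ay\|^2\le\|A^*Ay\|\,\|y\|=\|A^2y\|\,\|y\|,\qquad y\in\ran A^n.
\]
If such a vector has $Ay\ne0$, the ratios $\|A^{m+1}y\|/\|A^my\|$ are defined and nondecreasing, and their limit is $r_T(y)^n$ by \eqref{subseq}. Hence $\|Ay\|\le r_T(y)^n\|y\|$ on $\ran A^n$, which gives
\[
\|A^{n+m}x\|\le\rho^{nm}\|A^n\|\,\|x\|,\qquad x\in\HH_T(\rho),\quad m\in\mathbb N.
\]
This inequality passes to the closure of $\HH_T(\rho)$. The restriction of $T$ to that closure thus has spectral radius at most $\rho$, and so has norm at most $\rho$. We have shown that
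\begin{equation}\label{local}
\|Tx\|\le r_T(x)\|x\|,\qquad x\in\HH.
\end{equation}

Let $x\in\HH_T(\rho)$ and $y=F((\rho,\infty))x$. Since $F$ commutes with $A$, \eqref{subseq} shows that $r_T(y)\le\rho$. By \eqref{local}, $\||T|y\|\le\rho\|y\|$, which forces $y=0$. Conversely, let $x\in F([0,\rho])\HH$ and put $\gamma=r_T(x)$. Each $A^mx$ lies in $F([0,\rho])\HH$, so \eqref{local} yields
\[
\|A^{m+1}x\|\le\gamma^{n-1}\|TA^mx\|\le\gamma^{n-1}\rho\,\|A^mx\|.
\]
By \eqref{subseq}, $\gamma^n\le\gamma^{n-1}\rho$, and hence $\gamma\le\rho$.
\end{proof}

\begin{theorem}\label{thm:pq}
Let $n\in\mathbb N$, and let $T\in\BH$ be $n$-power quasinormal. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ is quasinormal.
\item[(ii)] $T$ is $k$-paranormal for some $k\in\mathbb N$.
\item[(iii)] $T$ is hereditarily normaloid and $\ker T\subseteq\ker T^*$.
\end{itemize}
\end{theorem}

\begin{proof}
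We may assume that $\|T\|=1$. Let $F$ be the spectral measure of $|T|$. The implication (i) $\Rightarrow$ (ii) is part of \eqref{chain}.

(ii) $\Rightarrow$ (iii). By \eqref{chain}, $T$ is hereditarily normaloid, so Lemma \ref{lem:pq} applies. Let $P=F(\{0\})$, the projection onto $\ker T$, and let $0<\rho\le2$. The space $F([0,\rho])\HH$ is invariant under $T$ and $P$, and $T$ has norm at most $\rho$ on it. For a unit vector $x$ in this space,
\[
\|Tx\|^{k+1}\le\|T^{k+1}x\|=\|T^k(I-P)Tx\|\le\rho^k\|(I-P)Tx\|.
\]
Bernoulli's inequality and $\langle|T|x,x\rangle\le\|Tx\|\le\rho$ then give
\begin{align*}
\|PTx\|^2\le\rho^2-\rho^{-2k}\|Tx\|^{2k+2}&\le(2k+2)\rho\,(\rho-\|Tx\|)\\
&\le(4k+4)\langle(\rho-|T|)x,x\rangle.
\end{align*}
Apply Lemma \ref{lem:key} with $R=|T|$, $Y=PT$, $s=0$ and $\ell=1$, and let $\eps\to0$. We obtain $PTF((0,1])=0$. Since also $TP=0$, we have $PT=0$, that is, $\ker T\subseteq\ker T^*$.

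(iii) $\Rightarrow$ (i). The kernel of $T$ reduces $T$, so we may assume that $T$ is injective. Fix $\rho\ge0$. By Lemma \ref{lem:pq}, on $F([0,\rho])\HH\oplus F((\rho,\infty))\HH$ we can write
\[
T=\begin{bmatrix}T_1&X\\0&T_2\end{bmatrix},\qquad T^j=\begin{bmatrix}T_1^j&X_j\\0&T_2^j\end{bmatrix},
\]
where $X_1=X$ and $X_j=T_1X_{j-1}+XT_2^{j-1}$ for $j\ge2$. Both $T^*T$ and $T^n$ commute with $F$, so $T_1^*X=0$ and $X_n=0$. The two terms in the formula for $X_j$ therefore have orthogonal ranges. As $T_1$ is injective, $X_j=0$ implies $X_{j-1}=0$. Hence $X=0$. Thus $T$ commutes with every $F([0,\rho])$, and so with $T^*T$.
\end{proof}

\begin{remark}
The kernel condition in (iii) cannot be dropped. The operator $T$ of \cite[Example 2.1]{zy} is an $n$-power quasinormal contraction which is not quasinormal. It acts on pairs $x=(x_1,x_2)$, vanishes when $x_1=0$, and satisfies $\|T^mx\|\ge c\|x_1\|$ for all $m$, with a fixed $c>0$. Its restriction to an invariant subspace is therefore either zero or has norm and spectral radius $1$. So $T$ is hereditarily normaloid.
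\end{remark}

We end with unbounded roots. Write $\DD(T)$ for the domain of $T$; powers are taken on their natural domains. A closed densely defined operator $Q$ is \emph{quasinormal} if $E(\Delta)Q\subseteq QE(\Delta)$ for all spectral projections $E(\Delta)$ of $|Q|$; see \cite{jjs}. Such an operator is hyponormal, and in particular $\DD(Q)\subseteq\DD(Q^*)$. We call $T$ \emph{$k$-paranormal} if the inequality in \eqref{kpara} holds on $\DD(T^{k+1})$.

Unbounded subnormal roots were treated in \cite{ps2}. Unbounded hyponormal roots are the subject of the preprint \cite{aou}, which we know only through its citation in \cite{ass}. We claim no priority for those two cases, in which condition (ii) below is automatic.

\begin{theorem}\label{thm:unb}
Let $k,n\in\mathbb N$, and let $T$ be a closed $k$-paranormal operator such that $T^n$ is quasinormal. Then the closure $A$ of $T|_{\DD(T^n)}$ is quasinormal, and the following are equivalent:
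\begin{itemize}
\item[(i)] $T$ is quasinormal.
\item[(ii)] $\DD(T^n)\subseteq\DD(T^*)$.
\item[(iii)] $T=A$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $E$ be the spectral measure of $R=|T^n|^{1/n}$, and put $E_\rho=E([0,\rho])$ for $\rho>0$. The space $E_\rho\HH$ lies in $\DD(T^n)$ and is invariant under $T^n$, so it lies in the domain of every power of $T$. By the closed graph theorem, $TE_\rho$ is bounded. For $x\in E_\rho\HH$ and $\rho<s<t$,
\[
s^{nm}\|E([s,t])Tx\|\le\|T^{nm}E([s,t])Tx\|\le\|TT^{nm}x\|\le\|TE_\rho\|\,\rho^{nm}\|x\|.
\]
Letting $m\to\infty$, we see that $Tx\in E_\rho\HH$.

Thus $T_\rho=T|_{E_\rho\HH}$ is a bounded $k$-paranormal operator on $E_\rho\HH$ whose $n$-th power is quasinormal. By Corollary \ref{cor:kpara}, $T_\rho$ is quasinormal, and so $|T_\rho|=|T_\rho^n|^{1/n}=R|_{E_\rho\HH}$. On $\DD_0=\bigcup_\rho E_\rho\HH$, the operator $T$ therefore commutes with $E$ and satisfies $\|Tx\|=\|Rx\|$. Since $\DD_0$ is a core for $R$, the closure of $T|_{\DD_0}$ has domain $\DD(R)$ and modulus $R$, and it is quasinormal. This closure is $A$, because $\DD_0\subseteq\DD(T^n)=\DD(R^n)\subseteq\DD(R)$.

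The implications (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) are now clear. Assume (ii), and let $x\in\DD(T)$ and $y\in E_\rho\HH$. Since $T^*\subseteq A^*$, we have $T^*y=T_\rho^*y$, so $\langle Tx,y\rangle=\langle T_\rho E_\rho x,y\rangle$. Hence
\[
\|RE_\rho x\|=\|T_\rho E_\rho x\|=\|E_\rho Tx\|\le\|Tx\|
\]
for all $\rho$. Thus $x\in\DD(R)=\DD(A)$, which proves (iii).
\end{proof}

The three conditions can fail, so the first part of Theorem \ref{thm:zy} does not carry over verbatim to closed operators.

\begin{example}
There is a closed paranormal operator $T$ which is not quasinormal, although $T^n$ is quasinormal for all $n\ge2$.

Indeed, let $A=\bigoplus_{j\ge1}jS$ on its maximal domain, and let $w_j$ be the vector $e_0$ in the $j$-th summand. All powers of $A$ are quasinormal. The projection $P$ onto the closed span of the $w_j$ annihilates $\ran A$ and maps $\DD(A)$ into itself. Put
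\[
u=\sum_{j\text{ odd}}\frac{w_j}{j},\qquad v=\sum_{j\text{ even}}\frac{w_j}{j}.
\]
No nontrivial linear combination of $u$ and $v$ belongs to $\DD(A)$. Define $T(x+cu)=Ax+cv$ for $x\in\DD(A)$ and $c\in\mathbb C$. The graph of $T$ is a one-dimensional extension of the graph of $A$, so $T$ is closed.

If $x+cu\in\DD(T^2)$, then $Ax+cv=y+c'u$ for some $y\in\DD(A)$ and $c'\in\mathbb C$. Applying $P$ gives $cv-c'u=Py\in\DD(A)$, whence $c=c'=0$. Therefore $T^2=A^2$, and consequently $T^n=A^n$ for all $n\ge2$. As $T$ agrees with $A$ on $\DD(T^2)$, it is paranormal. However, the closure of $T|_{\DD(T^n)}$ is $A\ne T$, so $T$ is not quasinormal by Theorem \ref{thm:unb}.
\end{example}

\end{document}
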